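# Separating Invariants over the Rationals: Nilpotent Orbits and a Quasi-Polylogarithmic Noether Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbits of a finite linear group $G$ are separated by invariant polynomials of degree at most $|G|$. Over the real or complex numbers, cyclic groups of prime order attain this bound. Over the rationals, much lower degrees are known to suffice for abelian groups, but the order of growth for general groups has remained open. We prove that for every finite group $G$ and every rational representation, invariants of degree $\exp(O((\log\log|G|)^4))$ separate all rational orbits. The bound does not depend on the dimension or on the heights of the vectors, and it extends to every finitely generated field of characteristic zero. Since alternating groups require degree $(\log|G|)^{2-o(1)}$, the worst-case degree among groups of order at most $N$ is $\exp((\log\log N)^{\Theta(1)})$. We deduce the upper bound from an interpolation theorem: every function on a rational orbit is a polynomial of quasi-polylogarithmic degree.

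## 1 Introduction

Let a finite group $G$ act linearly on a finite-dimensional vector space over a field $F$. Call two vectors *$d$-indistinguishable* if every $G$-invariant polynomial of degree at most $d$ takes the same value on both. The *separating Noether number* $\beta^F_{\rm sep}(G)$ is the least $d$ such that, in every representation of $G$ over $F$, any two $d$-indistinguishable vectors lie in the same orbit. Logarithms are to base 2, and throughout we write
$$
s:=\log\max\{|G|,4\},\qquad \lambda:=\log s .
$$

**Motivation from signal recovery.** Suppose that $G$ permutes a finite set $\Omega$. The order-$j$ autocorrelation of a signal $v:\Omega\to F$ is the function
$$
(\omega_1,\dots,\omega_j)\longmapsto \sum_{g\in G}v(g\omega_1)\cdots v(g\omega_j). \tag{1}
$$
Recovering $v$ up to $G$ from its autocorrelations is a problem in crystallography [12]. For nonnegative integer signals it is the problem of reconstructing a multiset from its deck [17, 18]. The order needed also governs the sample complexity of orbit recovery under heavy noise [3]. Signals that record counts are rational, and we ask how much this helps.

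**Prior work.** Noether's theorem [16] gives $\beta^F_{\rm sep}(G)\le |G|$ in characteristic zero. There are many refinements; see for example [8, 13, 14]. Over $\mathbb C$, however, the order of any element of $G$ is a lower bound [14]. A bound valid over $\mathbb C$ therefore cannot go below $p\approx|G|^{1/3}$ for $G=\mathrm{PSL}_2(p)$. Even over $\mathbb R$, the cyclic group $C_p$ requires degree $p$ [6, Proposition 3.13].

The rationals behave differently. Grünbaum and Moore [12] showed that autocorrelations of order at most six determine a rational signal on a cyclic group. Pebody [17] treated multisets in all finite abelian groups; see also [1]. Domokos [7] studied $\beta^{\mathbb Q}_{\rm sep}$ directly and proved that degree three suffices for $C_p$, but not for $C_4$ or $S_3$. These upper bounds rest on the Galois symmetry of Fourier coefficients on an abelian group. Passing from a subgroup to the whole group, as in [14], costs a factor of the index unless the subgroup is normal. We know of no earlier bound of the form $|G|^{o(1)}$ over $\mathbb Q$, even for $\mathrm{PSL}_2(p)$.

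Low degrees are known for arbitrary groups when the vectors are restricted. For $0/1$-valued signals, order $\log|G|+O(1)$ suffices by Müller's counting argument [15, 2]. For generic vectors, see Blum-Smith and Derksen [5]. Neither approach covers all rational vectors.

**Our contribution.** We bound the rational separating Noether number of every finite group.

**Theorem 1.1.** *There is an absolute constant $C$ such that every finite group $G$ satisfies*
$$
\beta^{\mathbb Q}_{\rm sep}(G)\le \exp(C\lambda^4).
$$

Theorem 1.1 follows from a statement about a single orbit, which holds over more general fields.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. Let $F$ be an extension of finite degree $\kappa$ of a rational function field $\mathbb Q(z_1,\dots,z_r)$, where $r\ge0$. Let $X$ be an orbit of $G$ in a representation over $F$. Then every function $X\to F$ is the restriction of a polynomial of degree at most $\exp(C\kappa\lambda^4)$. Moreover, $\beta^F_{\rm sep}(G)\le\exp(C\kappa\lambda^4)$.*

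The sums (1) of order at most $d$, together with the constants, span the invariants of degree at most $d$ of a permutation representation. This gives the following.

**Corollary 1.3.** *Let $G$ act on a finite set $\Omega$. Every rational signal on $\Omega$, and in particular every multiset, is determined up to $G$ by its autocorrelations of order at most $\exp(C\lambda^4)$.*

For nilpotent groups we obtain $O(s^3)$, and for solvable groups $\exp(O(\lambda^2))$. In the other direction, the classical Vandermonde example shows that alternating groups need degree $\Omega(s^2/\lambda^2)$. Thus
$$
\exp(\Omega(\log\log N))\ \le\ \max_{|G|\le N}\beta^{\mathbb Q}_{\rm sep}(G)\ \le\ \exp(O((\log\log N)^4)).
$$
We do not determine whether a fixed power of $\log|G|$ suffices for all groups.

**Techniques and roadmap.** Over a small finite field, every function on $M$ points is a polynomial of degree $O(\log M)$. We therefore reduce the orbit modulo a small prime $\ell$ not dividing $|G|$. The difficulty is that the orbit collapses into blocks of congruent points. These congruences can hold modulo arbitrarily high powers of $\ell$, so a direct lifting argument gives degrees that depend on the heights of the points.

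Two steps remove this dependence. First, on an orbit of a nilpotent group, averaging over a normal subgroup turns an indicator function modulo $\ell$ into an exact indicator. The degrees then add along a subgroup chain instead of multiplying. Second, for a general group, we choose one large nilpotent orbit inside every block and interpolate on all of them at once. This raises the rank of the space of polynomial functions, which forces the blocks at a higher degree to be smaller. After $O(\lambda^3)$ repetitions the blocks are single points.

Section 3 contains preliminaries and Section 4 treats nilpotent orbits. Section 5 proves Theorems 1.1 and 1.2. Section 6 gives the sharper bounds for solvable groups, and Section 7 gives lower bounds. A group-theoretic lemma is proved in the appendix.

## 2 Research Methods and Use of AI Tools

The results and text were produced by an AI model and have not been independently refereed. No proof uses computer calculation. The classification of finite simple groups enters only through Lemma 3.3, whose external inputs are stated in the appendix.

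## 3 Preliminaries

### 3.1 Interpolation and separation

For a finite subset $X$ of a vector space, let $\iota(X)$ be the least $d$ such that every function on $X$ is the restriction of a polynomial of degree at most $d$. This is a rank condition, so it is unchanged by extending the field. The following standard argument is the analogue, for individual orbits, of the generic bound in [5].

**Lemma 3.1.** *Suppose that $|G|$ is invertible in $F$. If $Gv\ne Gw$ and $\iota(Gv),\iota(Gw)\le d$, then an invariant of degree at most $2d+1$ separates $v$ from $w$.*

*Proof.* For each $x\in Gv$, choose $p_x$ of degree at most $d$ whose restriction to $Gv$ is the indicator of $x$. The polynomials
$$
1-\sum_{x\in Gv}p_x\qquad\text{and}\qquad (u-u(x))\,p_x\quad(x\in Gv,\ u\text{ linear})
$$
vanish on $Gv$. If they all vanished at $w$, then some $p_x(w)$ would be nonzero, and so $u(w)=u(x)$ for every $u$. This is impossible because $w\notin Gv$.

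Take one of them that is nonzero at $w$. Multiply it by a polynomial of degree at most $d$ whose restriction to $Gw$ is the indicator of $w$, and call the product $h$. The invariant $\sum_{g}h\circ g$ is zero at $v$ and equals $|G_w|\,h(w)\ne0$ at $w$. ∎

### 3.2 Function lattices

Let $E$ be a discretely valued field with valuation ring $\mathcal O$, uniformiser $\pi$ and finite residue field $\mathbb F_q$. The main example is $E=\mathbb Q_\ell$.

A *function lattice* on a nonempty finite set $Y$ is an $\mathcal O$-submodule $L\subseteq\mathcal O^Y$ that contains the constant function $1$. It need not have full rank.

For a module $J$ of functions, $J^d$ denotes the span of all pointwise products of $d$ elements of $J$, and $J^0$ denotes the constants. Taking powers commutes with restriction to a subset and with reduction modulo $\pi$.

For a function lattice we have $L^0\subseteq L^1\subseteq\cdots$, and the union is the algebra $\mathcal O[L]$. We say that $L$ is *closed in degree $m$* if $L^{m+1}=L^m$, or equivalently if $L^m=\mathcal O[L]$. It is then closed in every higher degree.

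### 3.3 Blocks

Two points $x,y\in Y$ lie in the same *block* of $L$ if $f(x)\equiv f(y)\pmod\pi$ for all $f\in L$. Suppose that a group acts transitively on $Y$ and preserves $L$. Then it permutes the blocks transitively, and the stabiliser of a block is transitive on that block.

The next lemma is the familiar halving argument for Reed–Muller codes and null designs (cf. [9]).

**Lemma 3.2.** *Let $L$ be a function lattice on $Y$, and let $c=(q-1)\lfloor\log|Y|\rfloor$. For every union $B$ of blocks there is $f\in L^c$ with $f\equiv\mathbf 1_B\pmod\pi$.*

*Proof.* Let $U$ be the reduction of $L$, regarded as a space of $\mathbb F_q$-valued functions on the set $Z$ of blocks. It contains the constants and separates the points of $Z$. If $U^c\ne\mathbb F_q^Z$, there is a nonzero $\sigma\in\mathbb F_q^Z$ with $\sum_z\sigma(z)h(z)=0$ for all $h\in U^c$.

Start with $S=\operatorname{supp}\sigma$. While $|S|>1$, choose $u\in U$ that is nonconstant on $S$, and let $a$ be a least frequent value among those that $u$ takes on $S$. Replace $S$ by $S\cap u^{-1}(a)$. The new set is nonempty and at most half as large, and the indicator of $u^{-1}(a)$ is $1-(u-a)^{q-1}\in U^{q-1}$.

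After at most $\lfloor\log|Y|\rfloor$ steps, $S$ is a single point $z_0$. The product $h$ of the indicators used lies in $U^c$ and satisfies $\sum_z\sigma(z)h(z)=\sigma(z_0)\ne0$, a contradiction. ∎

### 3.4 Products of nilpotent subgroups

For a finite group $H$, let $t(H)$ be the least $t\geq 1$ such that $H=K_1K_2\cdots K_t$ for some nilpotent subgroups $K_i$. The following lemma is a variant of the solvable factorisation theorem of Garonzi, Levy, Maróti and Simion [10]. We deduce it in the appendix from their results on simple groups.

**Lemma 3.3.** *Every subgroup $H\le G$ satisfies $t(H)=O(\lambda^2)$, with an absolute implied constant.*

We use such factorisations through one observation. If $H=K_1\cdots K_t$ acts transitively on a set $B$, then $B=K_1\cdots K_ty$ for any $y\in B$. Applying $K_i$ to a set multiplies its size by at most the size of the largest $K_i$-orbit. Hence
$$
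\text{some }K_i\text{ has an orbit in }B\text{ of size at least }|B|^{1/t}. \tag{2}
$$

## 4 Nilpotent orbits

In this section we bound the degree in which a lattice on a nilpotent orbit is closed. The bound holds over $\mathcal O$, and not only over $E$, which is essential in Section 5.

### 4.1 A rescaling operation

Let $L$ be a function lattice on $Y$ and fix $y_0\in Y$. Put $J=\{f\in L:f(y_0)=0\}$, so that $L=\mathcal O\oplus J$. Suppose that $J\subseteq\pi^a\mathcal O^Y$ for some $a\ge1$, and define the function lattice
$$
L'=\mathcal O\oplus\pi^{-a}J .
$$

**Lemma 4.1.** *Every permutation of $Y$ that preserves $L$ also preserves $L'$. If $L'$ is closed in degree $m$, then*
$$
J^{m+1}\subseteq\pi L^m, \tag{3}
$$
*and in particular $L$ is closed in degree $m$.*

*Proof.* Let $g$ preserve $L$, and let $f\in J$. Then $f\circ g$ is the sum of the constant $f(gy_0)\in\pi^a\mathcal O$ and an element of $J$. Hence $\pi^{-a}f\circ g\in L'$.

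If $L'$ is closed in degree $m$, then
$$
\pi^{-a(m+1)}J^{m+1}\subseteq (L')^m=\sum_{j=0}^m\pi^{-aj}J^j .
$$
Multiplying by $\pi^{a(m+1)}$ gives (3). Finally, $L^{m+1}=L^m+J^{m+1}=L^m$. ∎

### 4.2 Exact indicators

**Proposition 4.2.** *Let $K$ be a nilpotent group of order coprime to $q$ that acts transitively on $Y$. Every $K$-stable function lattice $L$ on $Y$ is closed in degree $(q-1)\lfloor\log|Y|\rfloor^2$.*

*Proof.* We use induction on $|Y|$. If $L$ consists of constants, there is nothing to prove. Otherwise $b:=\lfloor\log|Y|\rfloor\ge1$ and $J\ne0$. Let $a\ge 0$ be maximal with $J\subseteq\pi^a\mathcal O^Y$. If $a\geq1$, Lemma 4.1 allows us to replace $L$ by $L'$. We may therefore assume that $L$ has at least two blocks.

The stabiliser of a block is then a proper subgroup, so it lies in a maximal subgroup $N$ of $K$. Since $K$ is nilpotent, $N$ is normal. Thus $N$ contains the stabiliser of every block, and hence of every point. It follows that $N$ has $p=[K:N]\ge2$ orbits $Y_1,\dots,Y_p$ of equal size, and that each is a union of blocks.

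Put $c=(q-1)b$. Lemma 3.2 gives $f_i\in L^c$ with $f_i\equiv\mathbf 1_{Y_i}\pmod\pi$. Define
$$
\widetilde f_i=\frac1{|N|}\sum_{g\in N}f_i\circ g .
$$
Since $|N|$ is a unit in $\mathcal O$, we still have $\widetilde f_i\in L^c$ and $\widetilde f_i\equiv\mathbf 1_{Y_i}\pmod\pi$. In addition, $\widetilde f_i$ is constant on each $Y_j$. The $p\times p$ matrix of these constants is congruent to the identity, so it is invertible over $\mathcal O$. Consequently the exact indicators satisfy
$$
\mathbf 1_{Y_1},\dots,\mathbf 1_{Y_p}\in L^c .
$$

We have $|Y_i|\le|Y|/2$. By induction, applied to $N$ acting on $Y_i$, the lattice $L|_{Y_i}$ is closed in degree $m'=(q-1)(b-1)^2$. Given $h\in\mathcal O[L]$, we can therefore choose $h_i\in L^{m'}$ that agrees with $h$ on $Y_i$. Then
$$
h=\sum_{i=1}^p\mathbf 1_{Y_i}h_i\in L^{c+m'}.
$$
The proposition follows because $b+(b-1)^2\le b^2$. ∎

## 5 Proof of Theorems 1.1 and 1.2

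We prove the following more precise form of the interpolation bound.

**Theorem 5.1.** *Let $E$ be a discretely valued field with residue field $\mathbb F_q$, where $q$ is coprime to $|G|$. Suppose that $t(H)\le t$ for every subgroup $H\le G$. Then every orbit $X$ of $G$ in a representation over $E$ satisfies*
$$
\iota(X)\le (q^2s^3)^{t\lambda+2}.
$$

We may assume that $|X|\ge2$. For the rest of the proof, set
$$
b=\lfloor\log|X|\rfloor,\qquad c=(q-1)b,\qquad m=(q-1)b^2,\qquad T=q^2b^3 .
$$
Then $b\le s$ and $c(m+1)+m\le(c+1)(m+1)\le T$.

Lemma 5.2 shows that nilpotent orbits in different blocks can be interpolated independently, at the cost of a factor $T$ in the degree. Lemma 5.3 converts the resulting gain in rank into a decrease in block size.

### 5.1 Interpolating on many nilpotent orbits

The use of powers to strengthen a congruence in the next proof is in the spirit of modulus amplification [4]. Here the exponent is controlled by (3), so it does not depend on how close the points are.

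**Lemma 5.2.** *Let $L$ be a $G$-stable function lattice on $X$ that separates points, and let $B_1,\dots,B_M$ be its blocks. For each $i$, let $Y_i\subseteq B_i$ be an orbit of a nilpotent subgroup $K_i\le G$. Then*
$$
\operatorname{rank}_{\mathcal O}L^T\ \ge\ \sum_{i=1}^M|Y_i| .
$$

*Proof.* For each $j$, fix $y_j\in Y_j$ and put
$$
L_j=L|_{Y_j},\qquad J_j=\{f\in L_j:f(y_j)=0\},\qquad A_j=\mathcal O[L_j].
$$
Since $Y_j$ lies in one block, $J_j\subseteq\pi\mathcal O^{Y_j}$. The lattice $\mathcal O\oplus\pi^{-1}J_j$ is $K_j$-stable by Lemma 4.1, so it is closed in degree $m$ by Proposition 4.2. Lemma 4.1 now gives
$$
A_j=L_j^m,\qquad J_j^{m+1}\subseteq\pi A_j. \tag{4}
$$
Let $R_j=A_j/\pi A_j$, and let $\mathfrak n_j$ be the ideal of $R_j$ generated by the image of $J_j$. By (4), $\mathfrak n_j^{m+1}=0$.

Lemma 3.2 gives $f_i\in L^c$ with $f_i\equiv\mathbf 1_{B_i}\pmod\pi$. The restriction of $f_i$ to $Y_j$ lies in $A_j=\mathcal O\oplus J_jA_j$. Its component in $\mathcal O$ is $f_i(y_j)$, which is congruent to $\delta_{ij}$ modulo $\pi$. So the image of $f_i$ in $R_j$ lies in $\delta_{ij}+\mathfrak n_j$. It follows that $f_i^{m+1}$ maps to a unit of $R_i$, and to zero in $R_j$ for $j\ne i$.

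By (4), $L^m$ maps onto $R_i$. Hence $f_i^{m+1}L^m\subseteq L^T$ maps onto the $i$-th summand of $\bigoplus_jR_j$. The restriction map
$$
L^T\longrightarrow\bigoplus_{j=1}^MA_j
$$
is therefore surjective modulo $\pi$. Its target is a finitely generated $\mathcal O$-module, so it is surjective by Nakayama's lemma.

Finally, the $E$-span of $A_j$ is an algebra of functions on $Y_j$ that contains the constants and separates points. It is thus all of $E^{Y_j}$, and $A_j$ has rank $|Y_j|$. ∎

### 5.2 Shrinking the blocks

For $d\ge1$, let $P_d\subseteq E^X$ be the space of restrictions of polynomials of degree at most $d$, and let
$$
\Lambda_d=P_d\cap\mathcal O^X .
$$
This is a $G$-stable function lattice of rank $\dim P_d$ that separates points. Let $M_d$ be the number of its blocks, and let $n_d=|X|/M_d$ be their common size.

Because $P_d$ is an $E$-vector space, $\Lambda_d\cap\pi\mathcal O^X=\pi\Lambda_d$. The image of $\Lambda_d$ in $\mathbb F_q^X$ therefore has dimension $\dim P_d$. Every function in this image is constant on blocks, so
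$$
\dim P_d\le M_d. \tag{5}
$$

**Lemma 5.3.** *For every $d\ge1$,*
$$
\dim P_{dT}\ge M_d\,n_d^{1/t}\qquad\text{and}\qquad n_{dT}\le n_d^{\,1-1/t}.
$$

*Proof.* The stabiliser of a block of $\Lambda_d$ acts transitively on that block and is a product of at most $t$ nilpotent subgroups. By (2), each block contains an orbit of a nilpotent subgroup of size at least $n_d^{1/t}$. Since $(\Lambda_d)^T\subseteq P_{dT}$, Lemma 5.2 gives the first inequality. Combining it with (5) in degree $dT$ gives
$$
\frac{|X|}{n_{dT}}=M_{dT}\ge\frac{|X|}{n_d}\,n_d^{1/t},
$$
which is the second. ∎

*Proof of Theorem 5.1.* Let $j=\lfloor t\lambda\rfloor+1$ and $d=T^j$. Applying Lemma 5.3 $j$ times, starting from degree one, gives
$$
\log n_d\le(1-1/t)^j\log|X|<e^{-\lambda}s<1 .
$$
Thus $n_d=1$ and $M_d=|X|$. One more application of the lemma gives $\dim P_{dT}=|X|$. Therefore $\iota(X)\le T^{j+1}\le(q^2s^3)^{t\lambda+2}$. ∎

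### 5.3 Choosing the prime

*Proof of Theorems 1.1 and 1.2.* Let $\ell$ be the least prime not dividing $|G|$. The product of the primes below $\ell$ divides $|G|$, so Chebyshev's estimate gives $\ell=O(s)$.

The field $\mathbb Q_\ell$ has infinite transcendence degree over $\mathbb Q$, so it contains a copy of $\mathbb Q(z_1,\dots,z_r)$. Hence $F$ embeds in an extension $E$ of $\mathbb Q_\ell$ of degree at most $\kappa$. The residue field of $E$ has size $q\le\ell^\kappa$, and $q$ is coprime to $|G|$.

Extend scalars to $E$ and apply Theorem 5.1, with $t=O(\lambda^2)$ from Lemma 3.3. Every orbit $X$ satisfies
$$
\log\max\{\iota(X),1\}\le(t\lambda+2)(2\kappa\log\ell+3\lambda)=O(\kappa\lambda^4).
$$
Lemma 3.1, applied over $F$, gives the bound on $\beta_{\rm sep}^F(G)$. Theorem 1.1 is the case $F=\mathbb Q$. ∎

## 6 Upper bounds for solvable groups

The following bounds do not use the classification of finite simple groups.

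**Corollary 6.1.** *If $G$ is nilpotent, then $\beta_{\rm sep}^{\mathbb Q}(G)=O(s^3)$. If $G$ is solvable, then $\beta_{\rm sep}^{\mathbb Q}(G)\le\exp(O(\lambda^2))$.*

*Proof.* Let $G$ be nilpotent, and take $E=\mathbb Q_\ell$ with $\ell=O(s)$ as in Section 5.3. By Proposition 4.2, the lattice $\Lambda_1$ on an orbit $X$ is closed in degree at most $(\ell-1)s^2$. It separates points, so $\mathcal O[\Lambda_1]$ has rank $|X|$. Hence $\iota(X)=O(s^3)$, and Lemma 3.1 applies.

For solvable groups we use the inequality of Kohls and Kraft [14],
$$
\beta_{\rm sep}^{\mathbb Q}(G)\le\beta_{\rm sep}^{\mathbb Q}(N)\,\beta_{\rm sep}^{\mathbb Q}(G/N)\qquad(N\trianglelefteq G).
$$
To see that it holds over $\mathbb Q$, let $U$ be the space of $N$-invariants of degree at most $\beta_{\rm sep}^{\mathbb Q}(N)$ on a representation $V$. Evaluation is a $G$-equivariant polynomial map $V\to U^*$ whose nonempty fibres are the $N$-orbits. It sends distinct $G$-orbits to distinct $G/N$-orbits. Composing it with separating invariants for $G/N$ proves the inequality.

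By fact (F1) in the appendix, the derived series of $G$ has $O(\lambda)$ abelian factors. Each contributes a factor $O(s^3)$. ∎

## 7 Lower bounds

We record two classical examples.

**Proposition 7.1.** *For $n\ge3$, $\beta_{\rm sep}^{\mathbb Q}(A_n)\ge\binom n2$. In terms of $G=A_n$, this is $\Omega(s^2/\lambda^2)$.*

*Proof.* The vectors $(1,2,3,\dots,n)$ and $(2,1,3,\dots,n)$ lie in different $A_n$-orbits. Every $A_n$-invariant is the sum of a symmetric polynomial and an alternating polynomial of no larger degree. A nonzero alternating polynomial is divisible by $\prod_{i<j}(x_i-x_j)$. So every invariant of degree less than $\binom n2$ is symmetric, and agrees on the two vectors. ∎

The dependence on the field in Theorem 1.2 cannot be removed. Let $F=\mathbb Q(\zeta_p)$, so that $\kappa=p-1$, and let $C_p$ act on $F$ by multiplication by $p$-th roots of unity. The least degree of a nonconstant invariant is $p$.

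## References

[1] A. Agulnick and T. Busick-Warner. Higher-order autocorrelations on finite abelian groups. arXiv:2604.13310.

[2] N. Alon, Y. Caro, I. Krasikov and Y. Roditty. Combinatorial reconstruction problems. *J. Combin. Theory Ser. B* 47 (1989).

[3] A. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry and A. Wein. Estimation under group actions: recovering orbits from invariants. *Appl. Comput. Harmon. Anal.* 66 (2023).

[4] R. Beigel and J. Tarui. On ACC. *Comput. Complexity* 4 (1994).

[5] B. Blum-Smith and H. Derksen. Generic orbits, normal bases, and generation degree for fields of rational invariants. arXiv:2506.05650.

[6] B. Blum-Smith, T. Garcia, R. Hidalgo and C. Rodriguez. Degree bounds for fields of rational invariants of $\mathbb Z/p\mathbb Z$ and other finite groups. arXiv:2303.05626.

[7] M. Domokos. Separating polynomial invariants over non-closed fields of finite abelian groups. arXiv:2506.22889.

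[8] M. Domokos and B. Schefler. The separating Noether number of small groups. arXiv:2412.08621.

[9] P. Frankl and J. Pach. On the number of sets in a null $t$-design. *European J. Combin.* 4 (1983).

[10] M. Garonzi, D. Levy, A. Maróti and I. I. Simion. Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent. arXiv:1501.05678.

[11] S. P. Glasby. The composition and derived lengths of a soluble group. *J. Algebra* 120 (1989).

[12] F. A. Grünbaum and C. C. Moore. The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets. *Acta Cryst. A* 51 (1995).

[13] P. Hegedűs, A. Maróti and L. Pyber. Finite groups with large Noether number are almost cyclic. *Ann. Inst. Fourier* 69 (2019).

[14] M. Kohls and H. Kraft. Degree bounds for separating invariants. arXiv:1001.5216.

[15] V. Müller. The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges. *J. Combin. Theory Ser. B* 22 (1977).

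[16] E. Noether. Der Endlichkeitssatz der Invarianten endlicher Gruppen. *Math. Ann.* 77 (1916).

[17] L. Pebody. The reconstructibility of finite abelian groups. *Combin. Probab. Comput.* 13 (2004).

[18] A. J. Radcliffe and A. D. Scott. Reconstructing under group actions. *Graphs Combin.* 22 (2006).

## Appendix A: Proof of Lemma 3.3

We use the classification of finite simple groups and the following known facts.

- **(F1)** A solvable group of order at most $2^s$ has derived length $O(\log s)$ [11].
- **(F2)** A finite simple group of Lie type in characteristic $p$ is a product of four Sylow $p$-subgroups [10, Theorem 1.2]. We count the Tits group among the sporadic groups.
- **(F3)** For $n\ge2$, the group $S_n$ is a product of fewer than $4\log n$ Sylow 2-subgroups [10, Section 3.1].
- **(F4)** A nonabelian finite simple group has order divisible by four, and its outer automorphism group is solvable.

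### A.1 Extensions

For $N\trianglelefteq H$, we claim that
$$
t(H)\le t(H/N)+t(N). \tag{6}
$$
Given a nilpotent subgroup $K/N$, choose $K_0\le K$ minimal with $K_0N=K$. A maximal subgroup of $K_0$ that did not contain $K_0\cap N$ would be a smaller such choice. So $K_0\cap N$ lies in the Frattini subgroup $\Phi(K_0)$. Then $K_0/\Phi(K_0)$ is nilpotent, and therefore so is $K_0$. Lifting each factor of $H/N$ in this way proves (6).

By (6) and (F1), every solvable section $R$ of $G$ has $t(R)=O(\lambda)$.

### A.2 Simple groups

We claim that every nonabelian simple section $S$ of $G$ has $t(S)=O(\lambda)$. For groups of Lie type this is (F2), and there are only finitely many sporadic groups.

Let $S=A_n$ with $n\ge5$. Then $2^n\le|A_n|$, so $n\le s$. Using (F3), write $S_n=D_1\cdots D_u$ with Sylow 2-subgroups $D_i$ and $u<4\log n$. Choose a transposition $\tau_i\in D_i$ for each $i$, and fix a transposition $\tau$. Put
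$$
Q_i=D_i\cap A_n,\qquad Z_i=\langle\tau_i\tau\rangle\le A_n .
$$
Then $D_i\subseteq Q_iZ_i\{1,\tau\}$, and $\tau$ normalises $Z_i$. Write an even permutation as a product of elements of the $D_i$, and move every occurrence of $\tau$ to the right. The number of occurrences is even, so they cancel. Hence
$$
A_n=\prod_{i=1}^u Q_i\,(\tau Q_i\tau)\,Z_i ,
$$
and $t(A_n)\le3u=O(\lambda)$.

Factorisations in a direct product can be combined coordinatewise. The bound $O(\lambda)$ therefore also holds for a direct product of such simple groups.

### A.3 General groups

Let $H$ be a section of $G$, and let $R$ be its solvable radical. The socle $S$ of $H/R$ is a direct product of nonabelian simple groups and has trivial centraliser. Let $\mu(H)$ be the number of its simple factors. Then $\mu(H)\le s$, and $\mu(H)=0$ exactly when $H$ is solvable.

Suppose that $\mu=\mu(H)\ge1$. Let $B$ be the kernel of the action of $H/R$ on the set of simple factors of $S$, and put $H_1=(H/R)/B\le S_\mu$. The group $B/S$ embeds in the product of the outer automorphism groups of the factors, so it is solvable by (F4). By (6) and the bounds above,
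$$
t(H)\le t(R)+t(S)+t(B/S)+t(H_1)\le O(\lambda)+t(H_1).
$$

By (F4), $4^{\mu(H_1)}$ divides $|H_1|$, which divides $\mu!$. The largest power of two dividing $\mu!$ is less than $2^\mu$, so $\mu(H_1)<\mu/2$. After at most $\lambda+1$ repetitions we reach a solvable group. Summing the contributions gives $t(H)=O(\lambda^2)$. ∎
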